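# Period and Lifetime of Quantized Vortex Rings in the Unitary Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulgac *et al.* [Phys. Rev. Lett. **112**, 025301 (2014)] proposed that the "heavy soliton" of an elongated unitary Fermi gas is a vortex ring, and estimated the order of magnitude of its period. Later theory fixed the period only up to an unknown constant under a logarithm. We obtain the period at every amplitude with this constant included, together with the rate at which a stationary ring tilts away from the trap axis. The only microscopic input is the line tension of a straight vortex. We also prove, within the vortex filament equation, that a ring is unstable at every amplitude in every prolate trap. At unitarity a tilt grows per period by at least $\exp[2\pi\sqrt{5(\lambda^2-1)/8}]$, where $\lambda$ is the aspect ratio, and this bound is sharp.

---

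Vortex rings test our understanding of a strongly interacting superfluid on two scales: their cores depend on the many-body physics, while their flow fills the cross section of the cloud. Bulgac *et al.* [1] used density functional simulations to show that a phase imprint creates rings in a trapped unitary Fermi gas, and that these oscillate much more slowly than a single atom. In this paper we separate the two scales and calculate how slowly a ring oscillates and how quickly it loses its axial symmetry.

***Experimental puzzle: slow but short-lived rings.*** The excitation seen by Yefsah *et al.* [2] has a period $T$ of 12–18 axial trap periods $T_z$. For a ring of radius $R$, Ref. [1] estimated
$$T/T_z\sim \frac{2R/l_{\rm coh}}{\sqrt{\ln(R/l_{\rm coh})}},$$
where $l_{\rm coh}$ is the coherence length. Axisymmetric simulations of an extended Thomas–Fermi (ETF) model gave periods smaller than the measured ones by a factor of 1.8, which was attributed to the structure of the core.

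Tomography later identified the excitation as a single vortex line [3]. A ring does form first, but it breaks up [4], as it does in simulations without axial symmetry [5]. Two questions remain. What is the period of a ring, and can any choice of amplitude or aspect ratio make it last?

***Vortex rings in the BEC-BCS crossover.*** Pitaevskii [6] found the period at all amplitudes to leading order in $L=\ln(R/l_{\rm coh})$. At unitarity his small-amplitude result is
$$T/T_z=\sqrt{3/2}\;\mu/(L\hbar\omega_\perp),$$
where $\mu$ is the central chemical potential. Since $L$ is only 3–5 in practice [3], a factor of two in the cutoff changes this by about 20%. Other analytic estimates of the energy of a trapped ring use approximate velocity fields [7]. Terms beyond the logarithm are known for rings and Kelvin waves in a uniform condensate [8], and for straight vortices in some inhomogeneous ones [9]. We follow the matching method of those works.

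At leading order in $L$, a vortex obeys a local filament equation [10]. From it, Horng, Gou and Lin showed that the *stationary* ring in a prolate Bose condensate is unstable to tilting, and numerical spectra confirm this [11]. Ruban [12] analyzed weakly oscillating rings in oblate traps, and used a Hill equation for rings in a periodic background. These results do not cover the large oscillations considered in Ref. [1].

***Rings tilt faster than they oscillate.*** Let $m$ be the fermion mass and $\kappa=\pi\hbar/m$ the circulation. Define the core length $a$ through the grand-canonical energy per unit length of a straight vortex in uniform matter, inside a large radius $b$:
$$\frac{mn\kappa^2}{4\pi}\ln\frac ba. \tag{1}$$
Put $\Lambda=\ln(R_\perp/a_0)$, where $R_\perp$ is the Thomas–Fermi radius and $a_0$ is the core length at the trap center. At unitarity, scale invariance gives $\Lambda=\ln(C\mu/\hbar\omega_\perp)$ with a universal number $C$. For the ETF model, Le [13] computed $a=e^{-0.568}\hbar/(2\sqrt{m\mu})$, which gives $C=4.99$.

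For an elongated trap, $\lambda=\omega_\perp/\omega_z\gg1$, we find the stationary radius $R_c$, the small-amplitude period $T$, and the growth rate $\sigma$ of the tilt:
$$\frac{R_c}{R_\perp}=\frac12-\frac{0.082}{\Lambda}, \tag{2a}$$
$$\frac{T}{T_z}=\sqrt{\frac32}\;\frac{\mu/\hbar\omega_\perp}{\sqrt{(\Lambda+0.17)(\Lambda-0.64)}}, \tag{2b}$$
$$\sigma=\sqrt{\frac5{12}}\;\frac{\hbar\omega_\perp^2}{\mu}\sqrt{(\Lambda-1.40)(\Lambda-0.56)}. \tag{2c}$$
These are expansions, with relative error $O(\Lambda^{-2})$, of formulas given below that keep all orders in $1/\Lambda$. For experimental parameters $\sigma T\approx4\lambda$, so the tilt grows by many orders of magnitude during one oscillation.

***Method.*** We work at zero temperature with $a_0\ll R_\perp$. The background density is
$$n=n_0f^\gamma,\qquad f=1-r^2/R_\perp^2-z^2/R_z^2,\qquad R_z=\lambda R_\perp .$$
Here $\gamma=3/2$ at unitarity and $\gamma=1$ in the BEC limit. In both cases $a=a_0f^{-1/2}$.

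The ring moves much more slowly than sound, so the flow outside the core obeys $\nabla\cdot(n\mathbf v)=0$. For large $\lambda$ we solve this problem by separation of variables and match it to Eq. (1). For arbitrary $\lambda$ we use the filament equation [10],
$$\mathbf v_{\rm line}=\frac{\kappa L}{4\pi}\left(K\hat{\mathbf b}+\nabla\ln n\times\hat{\mathbf t}\right), \tag{3}$$
where $K$, $\hat{\mathbf t}$ and $\hat{\mathbf b}$ are the curvature, tangent and binormal.

The first calculation is a matched asymptotic expansion. The second gives a theorem about Eq. (3). Both are presented in the Supplementary Information. The numerical constants come from series summed by hand; no simulations were performed.

***Results.*** Consider a ring at axial position $Z$. Let $q=1-Z^2/R_z^2$, write its radius as $sR_\perp\sqrt q$, and put $w(s)=s(1-s^2)^\gamma$. In units of $E_0=mn_0\kappa^2R_\perp/2$, its energy is
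$$\mathcal E(s,q)=q^{\gamma+1/2}\,w(s)\,[\Lambda+\ln q+H(s)]. \tag{4}$$
The function $H$, given by the single integral (S3), depends only on $\gamma$. The period at any amplitude is an integral around a contour of constant $\mathcal E$:
$$\frac T{T_z}=\frac{4\mu}{\pi\hbar\omega_\perp}\oint\frac{q^{\gamma+1}w(s)}{\partial_s\mathcal E}\,\frac{dZ}{R_z}. \tag{5}$$
Replacing the bracket in Eq. (4) by a constant recovers Ref. [6].

The instability also persists at every amplitude.

**Theorem.** *Let a circular coaxial ring oscillate according to Eq. (3) in an axisymmetric harmonic trap with $\lambda>1$.*

*(a) Suppose the speed of sound is a nondecreasing function of density. Then a linear perturbation proportional to $\cos\theta$ is multiplied in each period by $e^\Gamma$, with $\Gamma>0$.*

*(b) If $n\propto f^\gamma$ with $1\le\gamma\le3/2$, then at every amplitude*
$$\Gamma\ \ge\ 2\pi\sqrt{\frac{\gamma+1}{2\gamma+1}\,(\lambda^2-1)}. \tag{6}$$
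*Equality is reached as the amplitude tends to zero.*

Thus the nearly stationary ring is the least unstable per period. Large oscillations cannot stabilize a ring.

Table I evaluates these results with $\mu/\hbar\omega_\perp=\sqrt{0.37}\,(3N/\lambda)^{1/3}$ and the representative atom number $N=6\times10^5$ of Ref. [3].

**Table I.** Predictions with the ETF core. The simulated periods are quoted from Ref. [1] and have finite amplitude (imprint radius $0.3R_\perp$). The last column is of leading order in the logarithm; the finite terms in Eq. (2) lower the exponent by about 15%.

| $\lambda$ | $\mu/\hbar\omega_\perp$ | $\Lambda$ | $T/T_z$, Eq. (2b) | $T/T_z$, Ref. [1] | $\sigma T$, Eq. (2) | Eq. (6) |
|---|---|---|---|---|---|---|
| 3.3 | 49.7 | 5.51 | 11.6 | 9.9 | 14 | 15.6 |
| 6.2 | 40.3 | 5.30 | 9.8 | 8.4 | 26 | 30.4 |
| 15 | 30.0 | 5.01 | 7.7 | 6.7 | 63 | 74.3 |

At small amplitude and $\lambda=3.3$, Ref. [1] reports $T=11.0\,T_z$, within 5% of Eq. (2b). Its three finite-amplitude periods are all 0.86–0.87 times ours, so the dependence on aspect ratio agrees as well. Its stationary radius is about $0.49R_\perp$, and Eq. (2a) gives $0.485R_\perp$. No parameter was fitted, but the comparison of absolute periods is only indicative, because Ref. [1] does not state the atom number of these runs.

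Within hydrodynamics the core enters only through $\Lambda$. Raising the period by a factor of 1.8 would require $k_Fa\approx7$, ten times the ETF value of 0.66. Core filling is therefore an implausible source of that factor.

In summary, the period of a thin ring in an elongated trap follows from the equation of state and one line-tension constant. In the filament theory, every oscillating ring in a prolate trap is unstable. Even in the least elongated trap of Ref. [2], an asymmetry grows by roughly $10^6$ per period. Axisymmetric simulations exclude this mode, which explains why their rings persist. We have treated the linear growth only; the conversion into a single vortex line is known from Refs. [4,5].

## Supplementary Information

We first derive the energy and stiffness of a ring, then prove the theorem, and finally evaluate the constants in Eq. (2).

***Hydrodynamic model.*** Begin with an infinite cylinder and measure lengths in units of $R_\perp$. A velocity potential $\phi(r)e^{ij\theta+ikz}$ obeys
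$$(w\phi')'=(k^2+j^2/r^2)\,w\phi. \tag{S1}$$
Let $\phi^-$ be the solution regular at $r=0$, and $\phi^+$ the solution regular at $r=1$. At the ring radius define
$$D_j^\mp=\pm\left.\frac{(\phi^\mp)'}{\phi^\mp}\right|_{r=s},\qquad Y^\mp=\frac{k^2}{D_0^\mp}.$$

For a circular ring write $(v_r,v_z)=(-\psi_z,\psi_r)/w$. Then
$$\nabla\cdot(w^{-1}\nabla\psi)=-\kappa\,\delta(r-s)\delta(z),\qquad \nabla=(\partial_r,\partial_z).$$
There is no net current along the closed trap, so $\psi=0$ at both $r=0$ and $r=1$. The substitution $\psi=\kappa\sqrt{w(r)w(s)}\,\mathcal G$ makes $\mathcal G$ the Green function of $-\nabla^2+W$, with
$$W=\sqrt w\,(w^{-1/2})''=\frac3{4r^2}+\frac{\gamma(\gamma+2)r^2}{(1-r^2)^2}.$$

The homogeneous radial solutions for $\psi$ are $w(\phi^\mp)'$ with $j=0$. By Eq. (S1), their logarithmic derivatives are $\pm Y^\mp$. Hence at $r=s$
$$\mathcal G=\frac1\pi\int_0^\infty g\cos kz\,dk,\qquad g(s,k)=\frac1{Y^-+Y^+}.$$

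Integrating by parts, the kinetic energy outside a thin tube of radius $b$ is $2\pi E_0w\,\mathcal G|_{z=b}$. By Eq. (1), the inside of the tube adds $E_0w\ln(b/a)$, which replaces $b$ by $a$.

For a function $F(k)\simeq c/k$ at large $k$, the expansion of the cosine integral gives
$$\int_0^\infty F\cos ka\,dk=c\ln\frac1a+\langle F\rangle+o(1),$$
$$\langle F\rangle=\lim_{k_*\to\infty}\Big[\int_0^{k_*}F\,dk-c\ln k_*\Big]-c\gamma_E, \tag{S2}$$
where $\gamma_E$ is Euler's constant. Now $g\simeq1/(2k)$ and $\ln(1/a)=\Lambda+\frac12\ln(1-s^2)$. The energy is therefore $E_0w\mathcal L$, with
$$\mathcal L=\Lambda+H,\qquad H(s)=\tfrac12\ln(1-s^2)+2\langle g(s,\cdot)\rangle. \tag{S3}$$

The flow decays exponentially along $z$ over a length of order $R_\perp$. In an elongated trap the ring thus sees a cylinder with chemical potential $q\mu$. This multiplies $n_0$ by $q^\gamma$, $R_\perp$ by $q^{1/2}$, and $a_0$ by $q^{-1/2}$, giving Eq. (4).

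The momentum conjugate to $Z$ is [6]
$$P=2\pi mn_0\kappa R_\perp^2\,q^{\gamma+1}\int_0^s w\,dr .$$
Hamilton's equation $\dot Z=\partial E/\partial P$ then gives Eq. (5). The stationary ring has $Z=0$ and $(w\mathcal L)'=0$. There the squared frequency is $E_{PP}E_{ZZ}$, or
$$\Big(\frac{2\pi}T\Big)^2=-\Omega^2A_0\,[(2\gamma+1)\mathcal L+2], \tag{S4}$$
where
$$A_0=\Big[\frac{(w\mathcal L)'}{w}\Big]',\qquad \Omega=\frac{\hbar\omega_\perp\omega_z}{8\mu}.$$

***Bending of the ring.*** Displace the stationary ring by $\delta r,\delta z\propto\cos j\theta$. Reflection in $z$ forbids a cross term, so the energy changes by the angular average of $\frac12E_0w(A_j\delta r^2+B_j\delta z^2)$. Hamilton's equations become
$$\delta\dot z=\lambda\Omega A_j\,\delta r,\qquad \delta\dot r=-\lambda\Omega B_j\,\delta z,$$
so that
$$\sigma=\lambda\Omega\sqrt{-A_1B_1}. \tag{S5}$$
We already know $A_0$, and $B_0=0$ by translation invariance.

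The matching above identifies the energy of a line with half its mutual energy with a copy at perpendicular distance $a$. We shift the copy by $a(s)$ along $z$. The variation of $a$ with $\delta r$ adds only $j$-independent terms at second order.

The displaced line equals the circle plus a narrow ribbon, across which the potential jumps by $\kappa$. The interaction of the ribbon with the circle is local in $\theta$, so it too is independent of $j$. All the $j$ dependence comes from the self-energy of the ribbon,
$$-\frac{m\kappa^2}2\iint n\,n'\,\partial_N\partial_{N'}\Phi\;dS\,dS'.$$
Here $\Phi$ is the three-dimensional Green function of $-\nabla\cdot n\nabla$. The normal $N$ is $\hat{\mathbf z}$ for a radial displacement and $\hat{\mathbf r}$ for an axial one.

The $(j,k)$ component of $n_0\Phi$ is
$$\frac{\phi^-(r_<)\,\phi^+(r_>)}{w\,[(\phi^-)'\phi^+-\phi^-(\phi^+)']}.$$
At $r=r'=s$, the two choices of normal give $k^2/[w(D_j^-+D_j^+)]$ and $-D_j^-D_j^+/[w(D_j^-+D_j^+)]$. Each enters the stiffness multiplied by $-4w$ and integrated against $\cos ka$. Subtracting the $j=0$ values gives
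$$A_1=A_0+\int_0^\infty\alpha\cos ka\,dk,\qquad B_1=\int_0^\infty\beta\cos ka\,dk-\frac1{s^2}, \tag{S6}$$
with
$$\alpha=-4\left[\frac{k^2}{D_j^-+D_j^+}\right]_{j=0}^{j=1},\qquad \beta=4\left[\frac{D_j^-D_j^+}{D_j^-+D_j^+}\right]_{j=0}^{j=1}.$$
The last term in $B_1$ corrects for the slope $\chi=\partial_\theta\delta z/s$ of the line. The shifted copy lies at perpendicular distance $a(1-\chi^2/2)$, so $\chi^2/2$ must be subtracted from the logarithm.

Two known limits check these formulas [8]:

- In uniform matter, $g=sI_1(ks)K_1(ks)$, and Eq. (S2) gives the ring logarithm $\ln(8s/a)-2$.
- For a straight line with a ripple of wave number $p$, we have $D^\pm=\sqrt{k^2+p^2}$. Both stiffnesses become $p^2[\ln(2/pa)-\gamma_E-\frac12]$, which is the Gross–Pitaevskii Kelvin-wave result, including its constant.

***Neglected corrections.*** Compressibility, the inertia of the core, and the surface layer contribute positive powers of $a_0/R_\perp$, up to logarithms. In Table I this ratio is below $10^{-2}$. The ring must stay many core lengths away from the axis and from the surface.

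Treating the trap as locally cylindrical gives relative errors $O(\lambda^{-2})$, since the term linear in the axial density gradient vanishes by reflection. We do not claim rigorous bounds on these remainders.

***Filament model: proof of part (a).*** Use the variables $x=r/R_\perp$, $y=z/R_z$ and $\tau=L\Omega t$. The density depends only on $\rho=(x^2+y^2)/2$. Define
$$G(\rho)=-\frac{d\ln n}{d\rho}=\frac{2\mu}{mc_s^2},$$
where $c_s$ is the local speed of sound. By hypothesis, $G>0$ and $G'\ge0$.

To first order in the departure from a circle, Eq. (3) reads
$$\dot x=Gy+\lambda^2\frac{y_{\theta\theta}}{x^2},\qquad \dot y=\frac1x-Gx-\frac{x_{\theta\theta}}{x^2}. \tag{S7}$$
The orbits of circular rings do not depend on $\lambda$, and they conserve $xn$. Perturb any such orbit by $(\delta x,\delta y)\cos\theta$, and set
$$u=x\,\delta x+y\,\delta y,\qquad v=\delta y/x.$$
Here $u$ measures the variation of the trapping potential around the ring, and $v$ measures the tilt. Linearizing Eq. (S7) gives
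$$\delta\dot x=G\,\delta y+yG'u-\lambda^2\delta y/x^2,\qquad \delta\dot y=-G\,\delta x-xG'u.$$
In $\dot u$, all terms containing $G$ or $G'$ cancel. One finds $\dot u=(1-\lambda^2)v$ and $\dot v=-Qu$, so
$$\ddot u=(\lambda^2-1)\,Q(\tau)\,u,\qquad Q=\frac G{x^2}+G'>0. \tag{S8}$$

Since the coefficient is positive, the matrix that advances $(u,\dot u)$ by one period has positive entries. By Perron's theorem it has a positive eigenvector, with eigenvalue $e^\Gamma$. Along this solution $p=\dot u/u$ is positive and periodic, and $\Gamma=\oint p\,d\tau$.

We now use a Riccati estimate familiar from geodesic flows [14]. Divide $\dot p+p^2=(\lambda^2-1)Q$ by $p$ and integrate over a period. The term $\dot p/p$ drops out, so $\Gamma=\oint(\lambda^2-1)Q\,d\tau/p$ as well. Averaging the two expressions gives
$$\Gamma=\frac12\oint\Big[p+\frac{(\lambda^2-1)Q}p\Big]d\tau\ \ge\ \sqrt{\lambda^2-1}\;J,\qquad J=\oint\sqrt Q\,d\tau>0. \tag{S9}$$
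This proves (a). ∎

***Proof of part (b).*** Put $\nu=1/\gamma\in[2/3,1]$. Then $G=2/(\nu f)$ and $G'=\nu G^2$. We must show that $J\ge2\pi\sqrt{(1+\nu)/(2+\nu)}$.

*Reduction to one dimension.* Since $x^\nu f$ is conserved, we can write $x^2=A\nu e^{2\eta}$ and $f=2Ae^{-\nu\eta}$ with constant $A$. Then $y^2=A[\epsilon_0-U(\eta)]$, where $\epsilon_0=1/A-\nu-2$ and
$$U=\nu e^{2\eta}+2e^{-\nu\eta}-\nu-2.$$
The function $U$ is convex, with minimum $U(0)=0$. Using $d\tau=dx/(Gy)$ and $M=\nu e^{2\eta}+e^{-\nu\eta}$, we obtain
$$J=2\sqrt\nu\int_{U<\epsilon_0}\frac{\sqrt M\,d\eta}{\sqrt{\epsilon_0-U}}=2\sqrt\nu\int_0^{\epsilon_0}\frac{S(\epsilon)\,d\epsilon}{\sqrt{\epsilon_0-\epsilon}},\qquad S=\sum_\pm\frac{\sqrt{M_\pm}}{|U'_\pm|}. \tag{S10}$$
The subscripts refer to the two roots $\eta_\pm=\bar\eta\pm d$ of $U=\epsilon$.

*Pairing the roots.* The condition $U(\eta_+)=U(\eta_-)$ says that
$$\nu e^{2\bar\eta}\sinh2d=2e^{-\nu\bar\eta}\sinh\nu d\equiv B.$$
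With $h=2\coth2d+\coth\nu d$, it follows that
$$M_\pm=\tfrac12B(h\pm1),\qquad U'_\pm=B\,[2\coth2d-\nu\coth\nu d\pm(2+\nu)].$$
The two derivatives have opposite signs, so $|U'_+U'_-|\le B^2(2+\nu)^2$.

Let $t_1=\tanh d$ and $t_2=\tanh(\nu d/2)$. Averaging $U(\eta_+)$ and $U(\eta_-)$ gives
$$\epsilon=U(\bar\eta)+B(t_1+t_2)\ge B(t_1+t_2).$$
Applying the arithmetic–geometric mean inequality to the two terms of $S$, we get
$$\epsilon S^2\ \ge\ \frac{2(t_1+t_2)\sqrt{h^2-1}}{(2+\nu)^2}. \tag{S11}$$

*An elementary bound.* We have $h=t_1+1/t_1+(t_2+1/t_2)/2$. Hence $t_2(2h-t_2)\ge1$, which implies $\sqrt{h^2-1}\ge h-t_2$.

The ratio $\vartheta=t_2/t_1$ lies in $[\nu/2,1]$, because $\tanh$ is increasing and concave on the positive axis. Therefore
$$(t_1+t_2)(h-t_2)=\frac32+\vartheta+\frac1{2\vartheta}+t_1^2+\frac{t_2(t_1-t_2)}2\ \ge\ \frac32+\frac\nu2+\frac1{2\vartheta}+t_1^2.$$

Next, $\tanh\zeta\le\zeta$ implies $(\zeta\coth\zeta)'\le\tanh\zeta$, which is at most $t_1$ for $\zeta\le d$. Integrating from $\nu d/2$ to $d$ gives
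$$\frac1{2\vartheta}\ \ge\ \frac1\nu-\Big(\frac1\nu-\frac12\Big)t_1^2\ \ge\ \frac1\nu-t_1^2,$$
where the last step uses $\nu\ge2/3$. Combining these bounds,
$$(t_1+t_2)\sqrt{h^2-1}\ \ge\ \frac32+\frac\nu2+\frac1\nu=\frac{(1+\nu)(2+\nu)}{2\nu}.$$

*Conclusion.* Equation (S11) now gives $\epsilon S^2\ge(1+\nu)/[\nu(2+\nu)]$. Insert this in Eq. (S10) and use $\int_0^{\epsilon_0}d\epsilon/\sqrt{\epsilon(\epsilon_0-\epsilon)}=\pi$. The required bound on $J$ follows, and with it Eq. (6).

At vanishing amplitude $Gx^2=1$, so $Q$ tends to the constant $(1+\nu)G^2$. The period in $\tau$ tends to $2\pi/(G\sqrt{2+\nu})$. Equation (S8) then gives equality in Eq. (6). ∎

***Results at unitarity.*** Set $\gamma=3/2$ and $s=1/2$, where $w'=0$ and $W=16/3$. For $j=0,1$, Eq. (S1) has the solutions
$$\phi^-=r^j\sum_i b_ir^{2i},\qquad \phi^+=r^{-j}\sum_i c_i(1-r)^i,$$
with $b_0=c_0=1$ and
$$(i+1)(i+j+1)\,b_{i+1}=\Big[i(i+j)+\frac{3(2i+j)+k^2}4\Big]b_i-\frac{k^2}4b_{i-1},$$
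$$\begin{aligned}(i+1)(2i+3)\,c_{i+1}={}&[i(3i+5)-j(4i+3)]\,c_i-[(i-1)(i+2)-j(2i+1)]\,c_{i-1}\\&+k^2(2c_{i-1}-3c_{i-2}+c_{i-3}).\end{aligned}$$
Coefficients with negative index vanish. Both series converge geometrically at $r=1/2$.

As a function of $s$, $g$ is a product of two solutions of $\varphi''=(W+k^2)\varphi$. At $s=1/2$ its derivatives are therefore
$$g'=(Y^--Y^+)\,g,\qquad g''=2(W+k^2-Y^-Y^+)\,g.$$

**Table II.** Values at $s=1/2$. The row $k=0$ is a limit.

| $k$ | $Y^-$ | $Y^+$ | $D_1^-$ | $D_1^+$ | $g$ | $-g'$ | $-g''$ | $\alpha$ | $\beta$ |
|---|---|---|---|---|---|---|---|---|---|
| 0 | 3.1662 | 3.3333 | 2.5063 | 0.6820 | 0.15386 | 0.0257 | 1.606 | 6.495 | 2.144 |
| 2 | 3.6378 | 3.7814 | 3.0236 | 1.6198 | 0.13478 | 0.0193 | 1.192 | 3.971 | 2.063 |
| 4 | 4.8702 | 4.9663 | 4.3557 | 3.6055 | 0.10166 | 0.0098 | 0.580 | 1.796 | 1.384 |
| 6 | 6.5243 | 6.5812 | 6.1083 | 5.7432 | 0.07630 | 0.0043 | 0.245 | 0.955 | 0.852 |
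| 8 | 8.3636 | 8.3970 | 8.0240 | 7.8325 | 0.05966 | 0.0020 | 0.107 | 0.616 | 0.580 |

For $k\ge10$ we use the expansion of the diagonal Green function of $-\partial_r^2+V+k^2$ [15]:
$$\frac1{2p}-\frac{V''}{16p^5}+\frac{5V'^2-V''''}{64p^7}+\dots,\qquad p^2=k^2+V.$$
It gives $g$ when $V=W$, and $1/(D_j^-+D_j^+)$ when $V=(\sqrt w)''/\sqrt w+j^2/r^2$. With $p^2=k^2+16/3$, the results are
$$g\simeq\frac1{2p}-\frac{11.1}{p^5},\qquad g'\simeq-\frac{0.889}{p^3}-\frac{19}{p^5},\qquad g''\simeq-\frac{44.44}{p^3}-\frac{923}{p^5}-\frac{2.9\times10^4}{p^7},$$
$$\alpha\simeq\frac4k+\frac{44}{k^3}+\frac{698}{k^5},\qquad \beta\simeq\frac4k+\frac{30.7}{k^3}+\frac{481}{k^5}.$$

The trapezoidal rule with step 2 turns Eq. (S2) into
$$\langle F\rangle\simeq F(0)+\sum_{i\ge1}\Big[2F(2i)-\frac ci\Big]-c\ln2,$$
which gives the following values.

| $F$ | $g$ | $g'$ | $g''$ | $\alpha$ | $\beta$ |
|---|---|---|---|---|---|
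| Terms with $i\ge5$ | −0.0084 | −0.0060 | −0.30 | 0.30 | 0.21 |
| $\langle F\rangle$ | −0.498 | −0.103 | −6.15 | 10.37 | 1.01 |

The integrands are even and analytic in $k$, with nearest poles at $|{\rm Im}\,k|\approx2.5$, so the rule converges exponentially. Using step 4 changes each result by less than 1, and the error at step 2 is about 50 times smaller. We therefore estimate the constants in Eqs. (2b) and (2c) to be accurate to 0.01.

Equation (S3) now gives $H=-1.140$, $H'=-0.872$ and $H''=-14.53$. Since $(\ln w)''=-32/3$, Eqs. (S4) and (S6) give, at $s=1/2$,
$$A_0=-\tfrac{32}3\Lambda-2.37,\qquad A_1=-\tfrac{20}3\Lambda+7.42,\qquad B_1=4\Lambda-3.57.$$

The condition $(w\mathcal L)'=0$ moves the stationary radius by $3H'/(32\Lambda)=-0.082/\Lambda$, which is Eq. (2a). At general $s$, the terms proportional to $\Lambda$ in $A_0$, $A_1$ and $B_1$ have coefficients $(\ln w)''$, $(\ln w)''+s^{-2}$ and $s^{-2}$. With $(\ln w)'''=-64/9$, the shift adds 0.58, 1.89 and 1.31 to the three quantities. Up to terms $O(1/\Lambda)$,
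$$A_0=-\tfrac{32}3(\Lambda+0.17),\qquad A_1=-\tfrac{20}3(\Lambda-1.40),\qquad B_1=4(\Lambda-0.56),$$
and $4\mathcal L+2=4(\Lambda-0.64)$. Substitution in Eqs. (S4) and (S5) yields Eqs. (2b) and (2c).
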